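\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\td}{\mathsf{td}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CTD}{\textsc{Connected $\eta$-Treedepth Deletion}}
\newcommand{\mypara}[1]{\smallskip\noindent\textbf{\sffamily #1}\ }

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{redrule}{Reduction Rule}

\title{A Simple Time-Efficient Approximate Kernelization for\\ Connected Treedepth Deletion Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \CTD\ we are given a graph $G$ and an integer $k$, and we look for a connected set of at most $k$ vertices whose removal brings the treedepth down to at most $\eta$. Eiben, Majumdar and Ramanujan proved that this problem has a time-efficient $(1+\eps)$-approximate kernel of size $k^{2^{\cO(\eta+1/\eps)}}$ for every fixed $0<\eps\le 1$.

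We give a short proof of their theorem. It uses one depth-first search, one lossless reduction rule, and one induction on the size of a connected set. The resulting kernel has size $k^{\cO(\eta 2^{\eta}/\eps)}$, so the exponent is linear in $1/\eps$ instead of exponential.
\end{abstract}

\section{Introduction}

A kernelization shrinks an instance of a parameterized problem, in polynomial time, to an equivalent instance whose size depends only on the parameter. Asking for a connected solution often destroys polynomial kernels: \textsc{Vertex Cover} has one, while \textsc{Connected Vertex Cover} has none unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$~\cite{DLS}. Lokshtanov et al.~\cite{LPRS} showed that this barrier disappears if the preprocessing may lose a factor $1+\eps$ in solution quality. A family of such polynomial-size kernels, one for each $\eps>0$, is called a \emph{polynomial-size approximate kernelization scheme} (PSAKS).

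This paper concerns the following problem, in which $\eta\ge1$ is a fixed integer. The case $\eta=1$ is \textsc{Connected Vertex Cover}.

\medskip
\noindent\fbox{\begin{minipage}{.96\textwidth}
\CTD\\
\textbf{Input:} A graph $G$ and an integer $k$.\\
\textbf{Parameter:} $k$\\
\textbf{Question:} Is there $S\subseteq V(G)$ with $|S|\le k$, $G[S]$ connected and $\td(G-S)\le\eta$?
\end{minipage}}
\medskip

\noindent Two routes to a PSAKS for it are known.
\begin{itemize}
\item Eiben, Hermelin and Ramanujan~\cite{EHR} gave a PSAKS for hitting any finite family of induced subgraphs with a connected set. Its exponent grows with the order of the largest graph in the family. For the minimal obstructions to treedepth $\eta$, this order was bounded by $2^{2^{\eta-1}}$ in~\cite{DGT} and by $\eta^{\cO(\eta)}$ in~\cite{Chen}. Neither bound gives an exponent that is single-exponential in $\eta$.
\item Eiben, Majumdar and Ramanujan~\cite{EMR} obtained a time-efficient PSAKS of size
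\begin{equation}\label{eq:old}
k^{\cO(\lceil 2^{\eta+\lceil 10/\eps\rceil}\eta/\eps\rceil)}.
\end{equation}
They decompose the graph using an approximation algorithm and minimum cuts, and force large neighborhoods into the solution with clique gadgets. They then pass to a restricted class of ``nice'' solutions, apply two marking rules that are valid for this class, and restore connectivity through the Borchers--Du theorem~\cite{BD}.
\end{itemize}

The forced vertices and the nice solutions are needed in~\cite{EMR} because the marking preserves only some of the small solutions. We show that a simple marking preserves \emph{all} deletion sets of size at most $k$, connected or not, and leaves only $\cO_\eta(k^{5\eta})$ vertices. The treedepth condition and the connectivity condition can then be handled separately, and only the second one costs any accuracy.

\begin{theorem}\label{thm:main}
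For all fixed $\eta\ge1$ and $0<\eps\le1$, \CTD\ has a time-efficient $(1+\eps)$-approximate kernelization with $\cO_{\eta,\eps}(k^{60\eta2^{\eta}/\eps})$ vertices, and hence of size $k^{\cO(\eta2^\eta/\eps)}$.
\end{theorem}

This implies~\eqref{eq:old} and removes the factor $2^{\lceil10/\eps\rceil}$ from its exponent. As in~\cite{EMR}, size bounds suppress multiplicative factors that depend only on $\eta$ and $\eps$. Apart from elementary facts on treedepth, the proof relies only on two standard algorithms, for treedepth and for Steiner trees.

Several ideas come from earlier work. The plan of first preserving all small deletion sets and then adding optimal Steiner trees for small terminal sets is that of~\cite{EHR}; the Steiner tree step goes back to~\cite{LPRS}. Our reduction rule is the marking that Chen et al.~\cite{Chen} use to build their \emph{cores}, which preserve the treedepth of a single graph. We run it relative to a deletion set, with enough spare components to withstand $k$ further deletions. The re-attachment argument in its analysis is close to theirs, and to the vertex-removal argument of Giannopoulou et al.~\cite{GJLS} for the problem without connectivity. Cutting a spanning tree into pieces of bounded size, as we do in place of invoking~\cite{BD}, is a standard device; it was used for lossy kernels of \textsc{Connected Dominating Set} in~\cite{EKMPS}.

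\section{Preliminaries}

\mypara{Sets and Graphs:}
Graphs are finite, simple and undirected, and $n$ is the number of vertices of the input graph. For $C\subseteq V(G)$, the set $N_G(C)$ consists of the vertices outside $C$ that have a neighbor in $C$. We call $C$ \emph{connected} if $G[C]$ is connected or $C$ is empty. Components are identified with their vertex sets.

\begin{proposition}[\cite{DW}]\label{prop:steiner}
Given a connected graph $G$ and a nonempty set $L\subseteq V(G)$, a smallest connected set containing $L$ can be found in time $3^{|L|}n^{\cO(1)}$.
\end{proposition}

\mypara{Treedepth:}
In a rooted forest, every vertex counts as its own ancestor, and the \emph{depth} of a vertex is its number of ancestors. A \emph{treedepth decomposition} of $G$ is a rooted forest on $V(G)$ in which, for every edge of $G$, one end is an ancestor of the other. Its depth is the largest depth of a vertex, and $\td(G)$ is the least depth of such a decomposition. We use the following basic facts~\cite{NO}.
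\begin{itemize}
\item Treedepth does not increase when passing to a subgraph, and the treedepth of a graph is the maximum over its components.
\item Every nonempty connected graph has a vertex whose removal lowers its treedepth.
\item The path on $2^\eta$ vertices has treedepth $\eta+1$.
\end{itemize}

\begin{proposition}[\cite{RRSS}]\label{prop:td}
Whether $\td(G)\le\eta$ can be decided in time $2^{\cO(\eta^2)}n^{\cO(1)}$.
\end{proposition}

So, for a graph of treedepth at most $\eta$, we can compute the exact treedepth in polynomial time. If the graph is connected, we can also find a vertex as in the second fact by trying all vertices.

\mypara{Approximate kernels:}
A \emph{deletion set} of $G$ is a set $S\subseteq V(G)$ with $\td(G-S)\le\eta$. A \emph{solution} is a connected deletion set. The parameter $k$ is given in unary. Following~\cite{LPRS,EMR}, put
\[
\val(G,k,S)=\begin{cases}\min\{|S|,k+1\}&\text{if $S$ is a solution of $G$,}\\ \infty&\text{otherwise,}\end{cases}
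\qquad \OPT(G,k)=\min_S\val(G,k,S).
\]

\begin{definition}[\cite{LPRS}]
A \emph{$(1+\eps)$-approximate kernelization} of size $g(k)$ consists of two polynomial-time algorithms. The \emph{reduction algorithm} maps $(G,k)$ to an instance $(G',k')$ of size at most $g(k)$. The \emph{solution-lifting algorithm} takes both instances and a set $S'\subseteq V(G')$, and returns $S\subseteq V(G)$ with
\[
\frac{\val(G,k,S)}{\OPT(G,k)}\le(1+\eps)\,\frac{\val(G',k',S')}{\OPT(G',k')},
\]
where $0/0$ and $\infty/\infty$ are read as $1$. A family of such kernelizations is \emph{time efficient} if both algorithms run in time $f(\eps)(n+k)^c$, with $c$ independent of $\eps$.
\end{definition}

\section{Approximate kernel for \CTD}

Fix $\eta$, $\eps$ and an instance $(G,k)$. Until Section~\ref{sec:final}, where the other cases are dealt with, we assume that $G$ is connected and $\td(G)>\eta$.

\paragraph{Overview of the Algorithm.}
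\begin{itemize}
\item \textbf{Phase 1:} A depth-first search gives a solution $X$ with $\cO_\eta(k^2)$ vertices (Section~\ref{sec:dfs}).
\item \textbf{Phase 2:} We prune $G-X$ recursively. This leaves a set $W\supseteq X$ of $\cO_\eta(k^{5\eta})$ vertices such that every deletion set of $G[W]$ of size at most $k$ is a deletion set of $G$ (Section~\ref{sec:prune}).
\item \textbf{Phase 3:} For each small subset of $W$ we put back a cheapest way of connecting it (Section~\ref{sec:connect}).
\end{itemize}

\subsection{Decomposition of the Graph by Depth-First Search}\label{sec:dfs}

\begin{lemma}\label{lem:dfs}
In polynomial time, we can either find a solution $X$ of $G$ with $|X|\le 2^\eta k(k+1)$, or conclude correctly that $G$ has no deletion set of size at most $k$.
\end{lemma}

\begin{proof}
Let $T$ be a depth-first search tree of $G$, and let $T_v$ be the vertex set of its subtree rooted at $v$. Using Proposition~\ref{prop:td}, compute
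\[
X=\{v\in V(G) : \td(G[T_v])>\eta\}.
\]
This set contains the root and is closed under taking ancestors, so it is connected. Every edge of $G$ joins a vertex to one of its ancestors in $T$. Hence every component of $G-X$ is a set $T_v$ with $v\notin X$, and $X$ is a solution.

Suppose that $G$ has a deletion set $S$ with $|S|\le k$. As $v$ ranges over the vertices of $X$ with no child in $X$, the sets $T_v$ are disjoint and each of them meets $S$. So $X$ is a union of at most $k$ paths of $T$ that start at the root. Every path on $2^\eta$ vertices also meets $S$, so every path of $G$ has fewer than $2^\eta(k+1)$ vertices. Thus $|X|\le2^\eta k(k+1)$. We return $X$ if this inequality holds, and give the negative answer otherwise.
\end{proof}

From now on we assume that $X$ has been found. Since $X\neq\emptyset$, we have $k\ge1$.

\subsection{Removing Irrelevant Components}\label{sec:prune}

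Call an induced subgraph $H'$ of a graph $H$ \emph{faithful} to $H$ if every deletion set of $H'$ of size at most $k$ is a deletion set of $H$. This relation is transitive. Our only reduction rule applies to a graph $H$ and a set $D\subseteq V(H)$ with $\td(H[D])\le\eta$.

\begin{redrule}\label{rule}
For all $x,y\in N_H(D)$, not necessarily distinct, consider the components of $H[D]$ that are adjacent to both $x$ and $y$. Mark $k+\eta$ of them with the largest treedepth, or all of them if there are fewer. Then delete every unmarked component of $H[D]$.
\end{redrule}

\begin{lemma}\label{lem:rule}
The graph produced by Reduction Rule~\ref{rule} is faithful to $H$.
\end{lemma}

\begin{proof}
Delete the unmarked components one at a time. This changes neither the marked components nor the neighborhoods of the remaining ones. By transitivity it is enough to consider a single step, so let $H$ denote the current graph and $C$ the next component to be deleted. Let $S$ be a deletion set of $H-C$ with $|S|\le k$. We must show that $\td(H-S)\le\eta$.

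If $N_H(C)\subseteq S$, then $C$ is a component of $H-S$ of treedepth at most $\eta$, and we are done. Otherwise, take a treedepth decomposition $F$ of $H-C-S$ of depth at most $\eta$. Let $x$ be a vertex of $N_H(C)\setminus S$ that is deepest in $F$, and let $A$ be its set of ancestors.

Consider any $y\in N_H(C)\setminus S$, possibly $y=x$. Since $C$ was not marked for the pair $x,y$, there are $k+\eta$ marked components that are adjacent to both $x$ and $y$ and have treedepth at least $\td(H[C])$. None of them contains $x$, and $|(S\cup A)\setminus\{x\}|\le k+\eta-1$. So one of them, say $B$, is disjoint from $S\cup A$.

In $H-C-S$, every edge that leaves the set of proper descendants of $x$ ends in $A$. The set $B$ is connected, avoids $A$ and contains a neighbor of $x$, so it consists of proper descendants of $x$. This has two consequences.
\begin{itemize}
\item We have $\td(H[C])\le\td(H[B])\le\eta-|A|$.
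\item The vertex $y$ has a neighbor in $B$, and it is not a proper descendant of $x$ by the choice of $x$. Hence $y\in A$.
\end{itemize}
As $y$ was arbitrary, $N_H(C)\setminus S\subseteq A$. Take an optimal treedepth decomposition of $H[C]$ and attach it to $F$ by making its root a child of $x$. The result is a treedepth decomposition of $H-S$ of depth at most $\eta$.
\end{proof}

\begin{lemma}\label{lem:W}
In polynomial time we can find a set $W$ with $X\subseteq W\subseteq V(G)$ and $|W|=\cO_\eta(k^{5\eta})$ such that $G[W]$ is faithful to $G$.
\end{lemma}

\begin{proof}
Start with $H=G$ and call the following procedure on $D=V(G)\setminus X$.
\begin{quote}
$\textsc{Prune}(D)$: Apply Reduction Rule~\ref{rule} to the current graph $H$ and the set $D$. For each marked component $C$, choose $v_C\in C$ with $\td(H[C]-v_C)<\td(H[C])$, and call $\textsc{Prune}(C\setminus\{v_C\})$ unless this set is empty.
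\end{quote}
A call deletes only vertices of its own set $D$. Let $W$ be the set of vertices that survive. Then $X\subseteq W$, and $G[W]$ is faithful to $G$ by Lemma~\ref{lem:rule}.

Passing from $D$ to $C\setminus\{v_C\}$ lowers the treedepth, and $N_H(C\setminus\{v_C\})\subseteq N_H(D)\cup\{v_C\}$. So in a call at recursion level $i$, the first call being at level $0$, we have
\[
\td(H[D])\le\eta-i\qquad\text{and}\qquad|N_H(D)|\le|X|+i.
\]
Hence there are at most $\eta$ levels, and each call marks at most $b=(k+\eta)(|X|+\eta)^2=\cO_\eta(k^5)$ components. Every vertex of $W\setminus X$ is the chosen vertex $v_C$ of a marked component, so $|W|\le|X|+b+b^2+\dots+b^\eta$.

No vertex is chosen twice, so there are at most $n+1$ calls. Each takes polynomial time by Proposition~\ref{prop:td}.
\end{proof}

\subsection{Restoring Connectivity}\label{sec:connect}

Put
\[
r=2^\eta,\qquad t=\lceil 3r/\eps\rceil,\qquad s=3t.
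\]
For every nonempty $L\subseteq W$ with $|L|\le s$, let $Q_L$ be a smallest connected set of $G$ that contains $L$. Let $V'$ be the union of those sets $Q_L$ that have at most $s$ vertices. The singletons $L$ show that $W\subseteq V'$. There are at most $|W|^s$ choices of $L$, so $|V'|\le s|W|^s$.

\begin{lemma}\label{lem:connect}
For every connected set $S$ of $G$ that meets $W$, there is a connected set $S'$ with $S\cap W\subseteq S'\subseteq V'$ and $|S'|\le(1+\eps)|S|$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. If $|S|\le s$, take $S'=Q_{S\cap W}$. In this base case we even have $|S'|\le|S|$.

Let $|S|>s$. Root a spanning tree of $G[S]$, and let $v$ be a deepest vertex with at least $t$ proper descendants. The subtree of each child of $v$ has at most $t$ vertices. Collect such subtrees one by one until their union $U$ has at least $t$ vertices. Then $t\le|U|<2t$, and both $U\cup\{v\}$ and $S\setminus U$ are connected sets containing $v$.

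Let $P$ be the vertex set of a shortest path in $G$ from $v$ to $X$, and let $w\in X\subseteq W$ be its last vertex. The graph $G-X$ has no path on $r$ vertices, so $|P|\le r$. The sets
\[
S_1=U\cup P\qquad\text{and}\qquad S_2=(S\setminus U)\cup P
\]
are connected, cover $S$, and both contain $w$. Since $r<t$, we have $|S_1|\le|U|+r\le s$ and $|S_2|\le|S|-|U|+r<|S|$. Apply the base case to $S_1$ and the induction hypothesis to $S_2$. The two resulting sets both contain $w$, so their union $S'$ is connected. It satisfies $S\cap W\subseteq S'\subseteq V'$ and
\[
|S'|\le|U|+r+(1+\eps)(|S|-|U|+r)=(1+\eps)|S|-\eps|U|+(2+\eps)r\le(1+\eps)|S|,
\]
because $\eps|U|\ge\eps t\ge3r$.
\end{proof}

\subsection{The Reduction and Solution-Lifting Algorithms}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first remove the instances whose answer is known outright. If $\td(G)\le\eta$, then the empty set is optimal. If two components of $G$ have treedepth more than $\eta$, then no solution exists and every set has value $\infty$. Otherwise exactly one component has treedepth more than $\eta$. The solutions of $G$ are exactly the solutions of that component, so we replace $G$ by it. If Lemma~\ref{lem:dfs} now gives the negative answer, then $V(G)$ has the optimal value $k+1$. In each of these three cases we output $(K_{\eta+1},1)$, and the lifting algorithm ignores $S'$ and returns a set of optimal value. In the remaining case we have the solution $X$.

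\mypara{Reduction Algorithm:}
Compute $W$ by Lemma~\ref{lem:W}. If $n\le|W|^s$, let $G'=G$. Otherwise compute $V'$ by Proposition~\ref{prop:steiner} and let $G'=G[V']$. Output $(G',k)$.

We claim that
\begin{equation}\label{eq:opt}
\OPT(G',k)\le(1+\eps)\OPT(G,k).
\end{equation}
This is clear if $G'=G$, so let $G'=G[V']$. The set $X$ is a solution of $G'$, so $\OPT(G',k)\le k+1$, which settles the case $\OPT(G,k)=k+1$. Otherwise let $S$ be an optimal solution of $G$, so that $|S|\le k$. Then $S\cap W$ is a deletion set of $G[W]$. By faithfulness it is a deletion set of $G$, and in particular it is nonempty. The connected set $S'$ given by Lemma~\ref{lem:connect} contains $S\cap W$, so it is a solution of $G'$. Its size is at most $(1+\eps)|S|$, which proves~\eqref{eq:opt}.

\mypara{Solution-lifting Algorithm:}
Given $S'$, return $S=S'$ if $S'$ is a solution of $G'$ with $|S'|\le k$. Otherwise return $S=X$.

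In the first case $S'\cap W$ is a deletion set of $G[W]$, and hence of $G$ by faithfulness. So $S'$ is a solution of $G$. In the second case $\val(G,k,X)\le k+1\le\val(G',k,S')$. In both cases $\val(G,k,S)\le\val(G',k,S')$. Both optima are finite, and they are positive because faithfulness gives $\td(G[W])>\eta$. By~\eqref{eq:opt},
\[
\frac{\val(G,k,S)}{\OPT(G,k)}\le(1+\eps)\,\frac{\val(G',k,S')}{\OPT(G',k)}.
\]

\mypara{Size and running time:}
Since $s\le12\cdot2^\eta/\eps$, the graph $G'$ has at most
\[
s|W|^s=\cO_{\eta,\eps}(k^{5\eta s})=\cO_{\eta,\eps}(k^{60\eta2^\eta/\eps})
\]
vertices. The size of its encoding is at most quadratic in this number.

The sets $Q_L$ are computed only when $|W|^s<n$. In that case there are fewer than $n$ of them, and each takes time $3^sn^{\cO(1)}$; returning small inputs unchanged serves the same purpose in~\cite{EMR}. All other steps of both algorithms take time $f(\eta,\eps)(n+k)^{\cO(1)}$ with an absolute constant in the exponent. Hence the scheme is time efficient.
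\end{proof}

\section{Conclusions}

We have reproved the theorem of Eiben, Majumdar and Ramanujan, with a smaller exponent, by finding a small induced subgraph that has the same deletion sets of size at most $k$ as the input and only then attending to connectivity. Two questions from~\cite{EMR} are not settled by this argument.
\begin{enumerate}
\item Can the exponent of $k$ be made $\cO(1/\eps)$, independently of $\eta$? Our exponent has the requested dependence on $\eps$. Its factor $\eta$ comes from the recursion in Lemma~\ref{lem:W}, and its factor $2^\eta$ from the path $P$ in Lemma~\ref{lem:connect}.
\item Does \textsc{Connected $\eta$-Treewidth Deletion} have a PSAKS? A $(2+\eps)$-approximate polynomial compression is known~\cite{Ram}. Our proof uses the bounded depth of the recursion and the absence of long paths in $G-X$, and both fail for treewidth.
\end{enumerate}

\end{document}
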